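\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\begin{abstract}
We prove that for every quadratic irrational $\alpha\in(0,1)$ the Hurwitz zeta function satisfies $|\zeta(1/2+it,\alpha)|\geq \exp((\log t)^{1/41})$ for arbitrarily large $t$. The lower bound previously available was of order $\sqrt{\log t}$, and a sum of independent random phases would not exceed the order $\log t$. The proof combines the resonance method with a bilinear estimate for roots of quadratic congruences. We also show that for every parameter, algebraic or not, the maximum exceeds the root mean square by an unbounded factor.
\end{abstract}

\title[Extreme values of the Hurwitz zeta function]{Extreme values of the Hurwitz zeta function with irrational parameter}
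\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In 1977 Balasubramanian and Ramachandra~\cite{br} showed that, for some $c>0$,
$$
|\zeta(1/2+it)| \geq \exp\left(c\sqrt{\frac{\log t}{\log\log t}}\right)
$$
holds for arbitrarily large $t$. Bondarenko and Seip~\cite{bs} later gained a factor $\sqrt{\log\log\log t}$ in the exponent. Results of this kind rest on the Euler product, and one may ask what remains of them for the Hurwitz zeta function
$$
\zeta(s,\alpha)=\sum_{n=0}^\infty (n+\alpha)^{-s}, \qquad 0<\alpha\leq 1.
$$
For rational $\alpha$ this is essentially a linear combination of Dirichlet $L$-functions, and Omega theorems were obtained by Ramachandra and Sankaranarayanan~\cite{rs}. By continuity, large values carry over to numbers which are extremely well approximable by rationals. For a general parameter, and in particular for an algebraic irrational one, we know of no lower bound on the critical line beyond
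\begin{equation} \label{triv}
\max_{1\leq t\leq T}|\zeta(1/2+it,\alpha)| \gg \sqrt{\log T},
\end{equation}
which follows from the mean square formula~\cite{rane}.\\

There are reasons to think that~\eqref{triv} could be close to the truth. If the phases $(n+\alpha)^{-it}$, $n\leq T$, are replaced by independent random points of the unit circle, then Hoeffding's inequality predicts that
\begin{equation} \label{model}
\max_{1\leq t\leq T}|\zeta(1/2+it,\alpha)| \ll \log T.
\end{equation}
This model is natural for transcendental $\alpha$, where the numbers $n+\alpha$ are multiplicatively independent. For algebraic irrational $\alpha$, Cassels~\cite{cassels} showed that more than half of them are still independent, although relations do occur in the quadratic case~\cite{dd}. Heap and Sahay~\cite{hs} proved that the fourth moment has the order $T(\log T)^2$ predicted by the model whenever $\alpha$ has irrationality exponent less than $3$, and they conjectured that the limiting distribution is Gaussian. Our main result says that for quadratic irrationals the prediction~\eqref{model} fails by more than any power of $\log T$.

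\begin{theorem} \label{th1}
Let $\alpha\in(0,1)$ be a quadratic irrational, and let $1/2\leq\sigma<15/28$. There is an $\varepsilon>0$, depending only on $\sigma$, such that
$$
\max_{\sqrt{T}\leq t\leq T}|\zeta(\sigma+it,\alpha)| \geq \exp\left((\log T)^{\varepsilon}\right)
$$
once $T$ is large enough. For $\sigma=1/2$ one can take $\varepsilon=1/41$.
\end{theorem}

This does not contradict the conjecture of Heap and Sahay, which concerns typical values. The exponent $1/41$ is unlikely to be optimal, and we return to this at the end of the paper. For arbitrary parameters we have a much smaller, but still unbounded, gain over~\eqref{triv}.

\begin{theorem} \label{th2}
For every $\alpha\in(0,1]$ and all large $T$,
$$
\max_{\sqrt{T}\leq t\leq T}|\zeta(1/2+it,\alpha)| \gg \sqrt{\log T\,\log\log T}.
$$
\end{theorem}

Both proofs use the resonance method~\cite{hilb,sound,voronin}, in which $\zeta(\sigma+it,\alpha)$ is averaged against a weight $|R(t)|^2$. Following Aistleitner~\cite{aist}, we use a kernel with non-negative Fourier transform, so that frequencies of $R$ which lie close together do no harm. From Aistleitner, Mahatab and Munsch~\cite{amm} we take the device of comparing the weighted average with $\int |R|^2$ term by term, which makes an upper bound for the latter unnecessary. We carry this out with a Perron--Frobenius eigenvector, as is done for binary codes in~\cite{ft,ns}.\\

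The main work in Theorem~\ref{th1} is to find enough multiplicative structure among the numbers $n+\alpha$. It would suffice to know that many of them have only very small prime factors, but this is out of reach. We write $n+\alpha=\gamma\delta$ instead, where $\gamma$ has only small prime factors and $\delta$ is arbitrary. If $n\leq N$ and $\gamma$ has norm about $d$, then there are about $N^2/d$ possible cofactors $\delta$. A resonator can align the phases of all the $\gamma$, and at the same time give each $\delta$ a bias of size $\sqrt{d}/N$. If such factorizations exist for most $n$, the total gain on the critical line is about $\sqrt{d/N}$. So nothing is gained in the range $d\leq N$, where multiples of $\gamma$ are easy to count. We pass this barrier by a power of $N$, using Hooley's reduction of quadratic congruences to Kloosterman sums~\cite{hooley} and a bilinear argument of the type introduced by Iwaniec~\cite{iwaniec}; see also~\cite{dfi,toth}.

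\section{Proof of Theorem~\ref{th1}}

Implied constants may depend on $\alpha$, on $\sigma$ and on the fixed parameters introduced below. We write $e(x)=e^{2\pi i x}$, and $\tau$ denotes the divisor function. We start from a classical approximation~\cite[Chapter III, \S 2]{kv}.

\begin{lemma} \label{approx}
Let $0<\alpha\leq 1$ and $s=\sigma+it$, where $1/2\leq\sigma<1$ and $2\pi\leq|t|\leq\pi x$. Then
$$
\zeta(s,\alpha)=\sum_{0\leq n\leq x}(n+\alpha)^{-s}+\frac{x^{1-s}}{s-1}+O(x^{-\sigma}).
$$
\end{lemma}

The next lemma is the form of the resonance method that we need for both theorems. The map $\lambda$ in it need not be injective.

\begin{lemma} \label{res}
Let $0<\alpha\leq1$ and $1/2\leq\sigma<1$, and let $T$ be large. Let $G$ be an abelian group and $\lambda:G\to\mathbb{R}$ a homomorphism. Let $\mathcal{N}$ be a set of integers in $[0,T]$, and for $n\in\mathcal{N}$ let $g_n\in G$ satisfy $\lambda(g_n)=\log(n+\alpha)$. Suppose that $r:G\to[0,\infty)$ is not identically zero and is supported on at most $T^{1/5}$ points. Then
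$$
\max_{\sqrt{T}\leq t\leq T}|\zeta(\sigma+it,\alpha)|\geq V-O(1),
$$
where
$$
V=\sum_{n\in\mathcal{N}}(n+\alpha)^{-\sigma}\,\frac{\sum_g r(g)r(g+g_n)}{\sum_g r(g)^2}.
$$
\end{lemma}

\begin{proof}
Let $\mathcal{M}$ be the support of $r$, and put
$$
w(g)=\frac12\sum_{n\in\mathcal{N}}(n+\alpha)^{-\sigma}\left(\mathbf{1}_{g=g_n}+\mathbf{1}_{g=-g_n}\right).
$$
The matrix $(w(g-g'))_{g,g'\in\mathcal{M}}$ is symmetric with non-negative entries, and $V$ is its Rayleigh quotient at $r$. So its largest eigenvalue $\Lambda$ is at least $V$, and has a non-negative eigenvector $u$ with $\sum u(g)^2=1$. Extending $u$ by zero, we have
\begin{equation} \label{pf}
\sum_{g'}w(g-g')u(g')\geq\Lambda u(g)\qquad\text{for all } g\in G.
\end{equation}
Put
$$
R(t)=\sum_g u(g)e^{it\lambda(g)},\qquad F(t)=\operatorname{Re}\sum_{0\leq n\leq T}(n+\alpha)^{-\sigma-it},
$$
and $\Phi(t)=\max(0,1-|t|/T)$. We consider
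$$
I_1=\int_{\mathbb{R}}F(t)|R(t)|^2\Phi(t)\,dt,\qquad I_2=\int_{\mathbb{R}}|R(t)|^2\Phi(t)\,dt.
$$
By~\eqref{pf}, the function $(F-\Lambda)R$ is a linear combination of exponentials $e^{i\theta t}$ with non-negative coefficients. Hence so is $(F-\Lambda)|R|^2$. The Fourier transform of $\Phi$ is non-negative, and therefore $I_1\geq\Lambda I_2$. For the same reason $I_2$ is at least the contribution of its diagonal terms, which is $T$.

Let $\mu$ be the maximum in the statement. Lemma~\ref{approx} with $x=T$ gives $F(t)\leq\mu+O(1)$ for $\sqrt{T}\leq|t|\leq T$. For $|t|\leq\sqrt{T}$ we have $F(t)\ll T^{1/4}+\sqrt{T}/(1+|t|)$. This is trivial if $|t|\leq 2\pi$, and otherwise follows by comparing the cases $x=T$ and $x=|t|$ of Lemma~\ref{approx}. Since $|R(t)|^2\leq|\mathcal{M}|\leq T^{1/5}$, we obtain
$$
VI_2\leq I_1\leq(\mu+O(1))I_2+O(T^{3/4+1/5}),
$$
and it remains to divide by $I_2\geq T$.
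\end{proof}

For the rest of this section $\alpha$ is a quadratic irrational. Fix a positive integer $A$ such that $\omega=A\alpha$ is an algebraic integer. We denote conjugation in $\mathbb{Q}(\alpha)$ by a prime, and put $b=\omega+\omega'$ and $m=\omega\omega'$. The norm is then
$$
\Nm(a+c\omega)=a^2+bac+mc^2.
$$
Fix positive numbers $\varepsilon,\eta,\rho$ such that
\begin{equation} \label{cond}
\eta+\varepsilon<\rho(1-\varepsilon),\qquad 2\eta+\frac{3\rho}{2}+\varepsilon<\frac14.
\end{equation}
In particular $\varepsilon<1/10$ and $\eta+\rho<1/4$. Set
$$
y=\log T,\qquad k=\lfloor y^\varepsilon\rfloor,\qquad l=\lfloor\rho k\rfloor,\qquad M=y^k,\qquad H=\lfloor M^\eta\rfloor.
$$
Then $M=T^{o(1)}$ and $y^l=M^{\rho+o(1)}$, and $C^k=M^{o(1)}$ for every fixed $C>0$.

Choose a positive integer $f$ such that $A\Z[\omega]$ contains $f$ times the ring of integers of $\mathbb{Q}(\alpha)$. By the prime ideal theorem for the principal narrow ray class modulo $f$, there is a set $\mathcal{P}$ of $\gg y/\log y$ primes $p\in(y/2,y]$, each of which is the norm of a totally positive element $\pi_p\in1+A\Z[\omega]$. We fix one such element for each $p$. The totally positive units congruent to $1$ modulo $f$ form an infinite group, so we can arrange that
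$$
C^{-1}\sqrt{y}\leq\pi_p,\,\pi_p'\leq C\sqrt{y}
$$
with a constant $C=C(\alpha)\geq 1$.

\begin{lemma} \label{fact}
There are a set $\mathcal{N}$ of integers in $[0,2My^l/H]$ and a set $\mathcal{D}$ of positive real numbers, with
$$
|\mathcal{N}|\geq M^{(1+\rho)(1-\varepsilon)-\eta-o(1)},\qquad|\mathcal{D}|\leq M^{1+\rho-2\eta+o(1)},
$$
such that for every $n\in\mathcal{N}$ the number $n+\alpha$ is the product of an element of $\mathcal{D}$ and $k+l$ distinct numbers $\pi_p$, $p\in\mathcal{P}$.
\end{lemma}

\begin{proof}
Call $\gamma=a+c\omega\in1+A\Z[\omega]$ \emph{admissible} if $(a,c)=1$ and $d=\Nm\gamma>1$. In this case $c\neq0$, and both $a$ and $d$ are coprime to $Ac$. The ring $\Z[\omega]/(\gamma)$ has $d$ elements. In it we have $\omega=-a\overline{c}$, where $c\overline{c}\equiv1\pmod d$, so it is isomorphic to $\Z/d\Z$. Thus $\gamma$ divides $An+\omega$ in $\Z[\omega]$ exactly when $n\equiv\nu(\gamma)\pmod d$, where
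$$
\nu(\gamma)\equiv a\,\overline{Ac}\pmod d,\qquad0\leq\nu(\gamma)<d.
$$
By the elementary reciprocity law for inverses,
$$
\frac{\nu(\gamma)}{d}\equiv-\frac{a\overline{d}}{Ac}+\frac{a}{Acd}\pmod1,
$$
where from now on a bar denotes the inverse modulo $Ac$. Since $a\equiv1$ and $c\equiv0\pmod A$, we have $d\equiv a^2(1+bc)\pmod{Ac}$. Hence $a\overline{d}\equiv\overline{a}(1-bc)\equiv\overline{a}-bc\pmod{Ac}$, and
\begin{equation} \label{recip}
\frac{\nu(\gamma)}{d}\equiv-\frac{\overline{a}}{Ac}+\frac{b}{A}+\frac{a}{Acd}\pmod1.
\end{equation}

Split $\mathcal{P}$ into two parts whose sizes differ by at most one. Let $\mathcal{B}$ be the set of products of $k$ distinct $\pi_p$ from the first part, and $\mathcal{Q}$ the set of products of $l$ distinct $\pi_p$ from the second. The bounds $(x/j)^j\leq\binom{x}{j}\leq(ex/j)^j$ give
\begin{equation} \label{sizes}
|\mathcal{B}|=M^{1-\varepsilon+o(1)},\qquad|\mathcal{Q}|=M^{\rho(1-\varepsilon)+o(1)}.
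\end{equation}
The $Z=|\mathcal{B}||\mathcal{Q}|$ products $\beta\kappa$, with $\beta\in\mathcal{B}$ and $\kappa\in\mathcal{Q}$, have distinct squarefree norms. In particular they are admissible. We claim that the sums
$$
W_h=\sum_{\beta\in\mathcal{B}}\sum_{\kappa\in\mathcal{Q}}e\left(\frac{h\nu(\beta\kappa)}{\Nm(\beta\kappa)}\right)
$$
satisfy
\begin{equation} \label{weyl}
\sum_{h=1}^H|W_h|=o(Z).
\end{equation}

Let $\mathcal{R}$ be the set of all $\beta\in1+A\Z[\omega]$ such that $\beta$ and $\beta'$ lie in $[C^{-k}\sqrt{M},C^k\sqrt{M}]$. Then $\mathcal{B}\subset\mathcal{R}$ and $|\mathcal{R}|\leq M^{1+o(1)}$. We write $|W_h|=\theta_hW_h$ with $|\theta_h|=1$, apply the Cauchy--Schwarz inequality to the sum over $\beta$, and extend this sum to $\mathcal{R}$. This gives
\begin{equation} \label{cs}
\left(\sum_{h=1}^H|W_h|\right)^2\leq|\mathcal{B}|\sum_{h_1,h_2=1}^{H}\ \sum_{\kappa_1,\kappa_2\in\mathcal{Q}}|U(h_1,h_2,\kappa_1,\kappa_2)|,
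\end{equation}
where
$$
U=\sum_{\substack{\beta\in\mathcal{R}\\ \beta\kappa_1,\,\beta\kappa_2\ \text{admissible}}}e\left(\frac{h_1\nu(\beta\kappa_1)}{\Nm(\beta\kappa_1)}-\frac{h_2\nu(\beta\kappa_2)}{\Nm(\beta\kappa_2)}\right).
$$
Let $\kappa$ be the product of those $\pi_p$ which occur in $\kappa_1$ or $\kappa_2$, each taken once. Put $q=\Nm\kappa\leq y^{2l}$ and $q_i=\Nm\kappa_i$. For every rational prime $p$, at least one of $\kappa/\kappa_1$ and $\kappa/\kappa_2$ has norm prime to $p$, and so is invertible modulo $p$. Hence $p$ divides $\beta\kappa$ in $\Z[\omega]$ if and only if it divides $\beta\kappa_1$ or $\beta\kappa_2$. The condition of summation in $U$ therefore says that $\gamma=\beta\kappa$ is admissible. In that case $\nu(\gamma)\equiv\nu(\beta\kappa_i)\pmod{\Nm(\beta\kappa_i)}$, and so
$$
U=\sum_{\substack{\gamma\in\kappa\mathcal{R}\\ \gamma\ \text{admissible}}}e\left(\frac{h\nu(\gamma)}{\Nm\gamma}\right),\qquad h=\frac{h_1q}{q_1}-\frac{h_2q}{q_2}.
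$$
We have $h=0$ only if $h_1q_2=h_2q_1$. By the divisor bound this happens for at most $H|\mathcal{Q}|M^{o(1)}$ quadruples, and for these we use $|U|\leq|\mathcal{R}|$.

Suppose that $h\neq0$. Note that $|h|\leq Hy^l\leq M^{1/4}$. With $X=(Mq)^{1/2}$, every $\gamma=a+c\omega\in\kappa\mathcal{R}$ satisfies $|a|,|c|\leq XM^{o(1)}$ and $\Nm\gamma=X^2M^{o(1)}$. Omitting the last term of~\eqref{recip} therefore changes $U$ by at most $|h|M^{o(1)}$. Now fix $c\neq 0$. The inequalities defining $\kappa\mathcal{R}$ confine $a$ to an interval $I_c$ of length at most $XM^{o(1)}$. The condition $\kappa\mid\gamma$ means that $a\equiv A\nu(\kappa)c\pmod q$, which is compatible with $(a,c)=1$ only if $(c,q)=1$. Thus
$$
|U|\leq\sum_{\substack{0<|c|\leq XM^{o(1)}\\(c,q)=1}}\Bigg|\sum_{\substack{a\in I_c,\ (a,Ac)=1\\ a\equiv1\ (A),\ a\equiv A\nu(\kappa)c\ (q)}}e\left(-\frac{h\overline{a}}{Ac}\right)\Bigg|+M^{1/4+o(1)}.
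$$
In the inner sum we detect the congruence modulo $A$ by additive characters, substitute $a=A\nu(\kappa)c+qj$, and complete the sum over $j$ modulo $A|c|$. Since $(q,Ac)=1$, the complete sums are, up to factors of modulus one, Kloosterman sums $S(\pm h,v;A|c|)$ with $v\in\Z$. By Weil's bound~\cite[Corollary 11.12]{ik} these are at most $\tau(A|c|)(h,Ac)^{1/2}(A|c|)^{1/2}$ in absolute value. Consequently
$$
|U|\leq M^{o(1)}\sum_{1\leq c\leq XM^{o(1)}}\left(\frac{X}{c}+1\right)(h,c)^{1/2}c^{1/2}+M^{1/4+o(1)}\leq X^{3/2}M^{o(1)},
$$
which is at most $M^{3/4+3\rho/2+o(1)}$. Inserting the two bounds for $U$ in~\eqref{cs} and using~\eqref{sizes}, we find that
$$
\frac{1}{Z^2}\left(\sum_{h=1}^H|W_h|\right)^2\leq M^{\eta+\varepsilon-\rho(1-\varepsilon)+o(1)}+M^{2\eta+3\rho/2+\varepsilon-1/4+o(1)}.
$$
By~\eqref{cond} this proves~\eqref{weyl}.

We now use the Erd\H{o}s--Tur\'an inequality in the form given in~\cite[Chapter 1, Theorem 1]{mont}. It states that the number of our $Z$ points $\nu(\beta\kappa)/\Nm(\beta\kappa)$ in an interval of length $\Delta$ modulo $1$ differs from $Z\Delta$ by at most
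$$
\frac{Z}{H+1}+2\sum_{h=1}^H\left(\frac{1}{H+1}+\min\left(\Delta,\frac{1}{\pi h}\right)\right)|W_h|.
$$
Take the interval $[0,2/H]$. By~\eqref{weyl}, at least $(1-o(1))Z/H$ of the products $\gamma=\beta\kappa\in\mathcal{B}\mathcal{Q}$ satisfy $\nu(\gamma)\leq2\Nm\gamma/H\leq 2My^l/H$. Let $\mathcal{N}$ be the set of these values $\nu(\gamma)$. If $\nu(\gamma)=n$, then $\Nm\gamma$ divides the non-zero integer $\Nm(An+\omega)$. As the norms $\Nm\gamma$ are distinct, each $n$ arises at most $M^{o(1)}$ times, and the lower bound for $|\mathcal{N}|$ follows.

Finally, for each $n\in\mathcal{N}$ choose one such $\gamma$ and write $An+\omega=\gamma\delta$. Then $\delta\in\Z[\omega]$ is positive, and $|\delta|,|\delta'|\leq M^{(1+\rho)/2-\eta+o(1)}$. There are at most $M^{1+\rho-2\eta+o(1)}$ elements with these properties, and we let $\mathcal{D}$ consist of the numbers $\delta/A$.
\end{proof}

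We can now construct the resonator. Let $G=\Z^{\mathcal{P}}\oplus\Z^{\mathcal{D}}$, with standard basis vectors $e_p$ and $e_\delta$, and define $\lambda(e_p)=\log\pi_p$ and $\lambda(e_\delta)=\log\delta$. For $n\in\mathcal{N}$, Lemma~\ref{fact} provides an element $g_n$ with $\lambda(g_n)=\log(n+\alpha)$, which is the sum of one $e_\delta$ and at most $2k$ distinct $e_p$. Let $K=\{0,1,\dots,4k-1\}^{\mathcal{P}}$, and set
$$
r(x)=1,\qquad r(x+e_\delta)=|\mathcal{D}|^{-1/2}\qquad(x\in K,\ \delta\in\mathcal{D}),
$$
with $r=0$ elsewhere. Since $|\mathcal{P}|\leq y/\log y$, the support of $r$ has
$$
(4k)^{|\mathcal{P}|}(1+|\mathcal{D}|)\leq T^{\varepsilon+o(1)}\leq T^{1/5}
$$
elements. Moreover $\sum_g r(g)^2=2|K|$, and for each $n\in\mathcal{N}$ we have
$$
\sum_gr(g)r(g+g_n)\geq\left(1-\frac{1}{4k}\right)^{2k}\frac{|K|}{|\mathcal{D}|^{1/2}}\geq\frac{|K|}{2|\mathcal{D}|^{1/2}}.
$$
The quantity $V$ of Lemma~\ref{res} thus satisfies
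$$
V\geq\frac{1}{4|\mathcal{D}|^{1/2}}\sum_{n\in\mathcal{N}}(n+\alpha)^{-\sigma}\geq M^{\xi-o(1)},\qquad\xi=\sigma\eta-(1+\rho)\left(\varepsilon+\sigma-\frac12\right).
$$
As $\log M\sim(\log T)^\varepsilon\log\log T$, the bound in the theorem follows whenever $\xi>0$.

If $\sigma<15/28$, we take $\eta<\rho<1/14$ both close to $1/14$, and then $\varepsilon$ small. Then~\eqref{cond} holds, and $\xi$ is close to $15/28-\sigma>0$. If $\sigma=1/2$, we take
$$
\varepsilon=1/41,\qquad\eta=0.053,\qquad\rho=0.0795.
$$
Then $\eta+\varepsilon<0.0774<\rho(1-\varepsilon)$ and $2\eta+3\rho/2+\varepsilon<0.2497$, while $\xi=0.0265-1.0795/41>0$. The proof of Theorem~\ref{th1} is complete.

\section{Proof of Theorem~\ref{th2}}

Here we use no multiplicative relations. As in~\cite{bs}, the gain comes from spreading the resonator over many scales. Let $\mathcal{J}$ be the set of integers $j$ with $\log\log T\leq2^j\leq\sqrt{\log T}$, so that $J=|\mathcal{J}|\asymp\log\log T$. For $j\in\mathcal{J}$ let $\mathcal{N}_j$ be the set of integers $n$ with $2^j<\log n\leq2^{j+1}$, and put
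$$
v_j=\sum_{n\in\mathcal{N}_j}\frac{1}{n+\alpha}\asymp2^j,\qquad k_j=\left\lfloor\frac{\log T}{20J2^j}\right\rfloor\asymp\frac{\log T}{J2^j}.
$$
Let $\mathcal{N}$ be the union of the $\mathcal{N}_j$. We take for $G$ the free abelian group on generators $g_n$, $n\in\mathcal{N}$, with $\lambda(g_n)=\log(n+\alpha)$. We identify finitely supported functions on $G$ with Laurent polynomials in variables $z_n$, and use the inner product for which the monomials are orthonormal. Put
$$
S_j=\sum_{n\in\mathcal{N}_j}\frac{z_n}{\sqrt{n+\alpha}}.
$$
Any $k_j$ terms of the sum $v_j$ add up to at most $1$, because $n>\log T\geq k_j$. Keeping only the squarefree monomials in $S_j^{k_j}$, we get
$$
\|S_j^{k_j}\|^2\geq k_j!\,(v_j-1)^{k_j}.
$$
So there is an $i=i(j)$ with $1\leq i\leq k_j$ and
$$
\frac{\|S_j^i\|}{\|S_j^{i-1}\|}\geq\|S_j^{k_j}\|^{1/k_j}\gg\sqrt{k_jv_j}\gg\sqrt{\frac{\log T}{J}}.
$$
Set $R_j=S_j^{i-1}/\|S_j^{i-1}\|+S_j^i/\|S_j^i\|$. Homogeneous polynomials of different degrees are orthogonal, so
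$$
\|R_j\|^2=2,\qquad\langle S_jR_j,R_j\rangle=\frac{\|S_j^i\|}{\|S_j^{i-1}\|}.
$$
Let $r$ be given by the coefficients of $\prod_jR_j$. They are non-negative, and the number of non-zero ones is at most
$$
\prod_{j\in\mathcal{J}}2|\mathcal{N}_j|^{k_j}\leq2^J\exp\left(\sum_{j\in\mathcal{J}}k_j2^{j+1}\right)\leq2^JT^{1/10}\leq T^{1/5}.
$$
The $R_j$ involve disjoint sets of variables, so for $\sigma=1/2$ we have
$$
V=\sum_{j\in\mathcal{J}}\frac{\langle S_jR_j,R_j\rangle}{\|R_j\|^2}\gg\sqrt{J\log T}.
$$
Theorem~\ref{th2} now follows from Lemma~\ref{res}.\\

We close with two questions that remain open. The first is the correct exponent in Theorem~\ref{th1}. Heuristically, a proportion $N^{-2\varepsilon+o(1)}$ of the numbers $An+\omega$ with $n\leq N$ should have norms free of prime factors above $(\log N)^{1/\varepsilon}$. Under this assumption no cofactors would be needed, and every $\varepsilon<(1-\sigma)/2$ would be allowed. This suggests the exponent $1/4$ on the critical line. Spectral bounds for sums of Kloosterman sums should improve on $1/41$, but we do not expect them to reach that value.\\

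The second question concerns parameters of degree $D\geq3$. A divisor of norm $d$ then leaves about $N^D/d$ cofactors. On the critical line our resonator would therefore need divisors composed of small primes whose norm exceeds $N^{D-1}$, and we cannot produce enough of them. For such parameters Theorem~\ref{th2} is the best lower bound we have, and we do not know whether~\eqref{model} fails.

\end{document}
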